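\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Virasoro conditions without semisimplicity]{Gromov-Witten invariants from the Virasoro conditions without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Virasoro conditions and the topological recursion relations are known to determine the higher genus Gromov-Witten invariants of projective spaces, and more generally of manifolds with semisimple quantum cohomology. We extend this uniqueness theorem to two infinite series of Fano manifolds whose quantum cohomology is nowhere semisimple. The first has a member in every odd dimension at least 3, and the result covers all even insertions. The second is built from Calabi-Yau complete intersections of dimension at least 4, and the result covers arbitrary insertions. The proofs exploit that the potential is polynomial in the Novikov variables.
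\end{abstract}

\maketitle

Let $X$ be a Fano manifold whose Gromov-Witten invariants of genus less than $g$ are known. Two families of linear equations are then available for the invariants of genus $g$: the Virasoro conditions, and the topological recursion relations that remove a $(3g-1)$-st power of a cotangent line class. Eguchi and Xiong suggested that these equations suffice for every Fano manifold \cite{EX}. Gathmann proved the recursion relations, showed that the combined system has a unique solution for projective spaces, and asked about other Fano manifolds \cite{Ga}.

The strongest general result is due to Dubrovin and Zhang, who obtain uniqueness whenever the big quantum cohomology is generically semisimple \cite[section 3.10.6]{DZ}. The solution is then given by the formula of Givental and Teleman \cite{Gi2}, \cite{T}. For related work in genus one and two see \cite{L}, \cite{GZZ}. Semisimplicity is a strong hypothesis. Even if it is imposed only on the even cohomology, it forces all Hodge numbers off the diagonal to vanish \cite[theorem 1.3]{HMT}. We are not aware of a non-semisimple Fano manifold for which the equations were known to determine the invariants in all genera.

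In this paper we prove uniqueness for two series of such manifolds. For $r\ge1$ let
\[ X_r\subset\PP^{r+2}\times\PP^{r+2} \]
be a smooth intersection of three divisors of type $(1,1)$. It has dimension $2r+1$ and index $r$. The threefold $X_1$ is the blow-up of $\PP^3$ in a sextic curve of genus 3. We show that the equations determine all invariants of $X_r$ with even insertions.

For the second series, let $Z\subset\PP^{N-1}$ be a smooth Calabi-Yau complete intersection of dimension $d\ge3$, with equations $f_0,\dots,f_r$ of degrees $e_0,\dots,e_r\ge1$. The Cayley trick (see \cite{KKLL}) gives a hypersurface
\[ X_Z=\Big\{\sum_j y_jf_j=0\Big\}\subset\PP\Big(\bigoplus_j\calO(-e_j)\Big) \]
in the bundle of lines. We assume $r\ge3d+2$, which can be arranged for every $Z$ by adding coordinates and linear equations. Then $X_Z$ is a Fano manifold of dimension $d+2r$ and index $r$. For $d\ge4$ the equations determine all its invariants. For $d=3$ they determine all invariants from the $2g-1$ invariants without marked points in each genus $g\ge2$.

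The earlier proofs are linear algebra over a field containing the Novikov variables. This is not enough at a multiple eigenvalue of quantum multiplication by $c_1(X)$. We use in addition that the coefficients of the potential are \emph{polynomials} in the Novikov variables. The differential equation attached to the multiple eigenvalue has singular points, and these force a solution of the homogeneous system to vanish to higher order than its degree allows. Polynomiality in an auxiliary theory of large index plays a similar role in the work of Chang, Guo and Li on the quintic \cite{CGL}.

Some restriction on $X$ is necessary: uniqueness fails for all Fano threefolds of Picard rank one with $b_3\ne0$. We do not classify the Fano manifolds for which it holds.

Our theorem asserts uniqueness, and its proof does not use the Virasoro conjecture. The conjecture is needed only to say that the actual invariants solve the equations. A proof of it for all projective manifolds is presented in the recent preprint \cite{LW}, whose authors describe it as not yet independently verified.

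In section \ref{system} we rewrite the equations in Givental's coordinates. Section \ref{simple} disposes of the simple eigenvalues and states the theorem. Its two parts are proved in sections \ref{double} and \ref{higher}, the second by means of a general criterion. Section \ref{counter} contains the counterexamples.

\section{The linear system}\label{system}

Throughout, $X$ is a Fano manifold of dimension $n$ such that $H^2(X,\ZZ)$ has a basis $p_1,\dots,p_\rho$ of nef classes with $c_1=c_1(X)=rp$, where $p=p_1+\dots+p_\rho$. We record a curve class $\beta$ by $q^\beta=\prod q_i^{p_i\cdot\beta}$ in
\[ R=\CC[q_1,\dots,q_\rho],\qquad \deg q_i=r. \]
Let $K$ be the fraction field of $R$, and put $D_i=q_i\,\partial/\partial q_i$.

Let $H=H^*(X,\CC)$, with Poincar\'e pairing $\eta$. A subscript $R$, $K$ or $\bar K$ denotes extension of scalars, and the usual sign rule applies to odd classes. Classes in $H^k(X)$ have degree $k/2$, and the variable $z$ has degree 1. The operators $\mu$ and $\kappa$ act on $H^{i,j}(X)$ by $i-n/2$ and $(i-j)/2$. Both are skew for $\eta$.

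The \emph{genus-$g$ system}, for $g\ge1$, consists of the Virasoro conditions $L_k$ for $k\ge-1$ (see \cite[section 2]{LW}), the topological recursion relations of \cite[corollary 1.6]{Ga}, the dilaton and divisor equations, and the dimension condition. Its unknowns are the genus-$g$ descendant invariants. It is linear once the lower genus invariants are given, and its homogeneous part involves only the genus-0 invariants of $X$.

We call the generating function $\Phi\in R[[t]]$ of a solution of the homogeneous system a \emph{null solution}. Here $t=\sum t_mz^m$ with $t_m\in H$. For $g=1$ we have $\Phi(0)=0$, because the dimension condition leaves only the unstable case $\beta=0$.

\begin{remark}\label{even}
Suppose that all odd cohomology lies in degree $n$ and has $\mu=\pm\frac12$. Then the equations with even insertions form a closed system, which we call the \emph{even system}. Indeed, correlators with a single odd insertion vanish. In the genus reduction term of $L_k$, a pair of odd classes has coefficient $\pm\prod_{j=0}^k(m+\mu+\frac12+j)$ with $-k\le m\le-1$, and this is zero. When we discuss the even system, $H$ means the even cohomology.
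\end{remark}

We recall the genus-0 formalism of \cite{Gi2}, \cite{Gi3}. For $v\in H$ let $*_v$ be the big quantum product, with $*=*_0$, and let $E_v=c_1+(1-\frac n2-\mu)v$ be the Euler field. Define $S_v$ by
\[ \eta(S_v\gamma,\gamma')=\eta(\gamma,\gamma')+\sum_{m\ge0}\llangle\tau_m(\gamma)\,\gamma'\rrangle_0(v)\,z^{-m-1}, \]
and set
\[ A=z^2\partial_z+z(\mu+\tfrac32)+c_1\cup{},\qquad B_v=z^2\partial_z+z(\mu+\tfrac32)+E_v*_v{}. \]
Writing $\partial_\gamma$ for the derivative in $v$ along $\gamma$, we have
\begin{equation}\label{S}
z\partial_\gamma S_v=\gamma*_vS_v,\qquad (D_i-\partial_{p_i})S_v^{-1}=\frac{p_i}z\,S_v^{-1},\qquad S_vAS_v^{-1}=B_v.
\end{equation}
The graph of the differential of the genus-0 potential is a cone $\calL$. Its points are $f=zS_v^{-1}a$, where $v$ is near $0$ and $a=a_0+a_1z+\cdots$ is near $-1$. The formula $t=z+[f]_+$, with $[f]_+$ the part without negative powers of $z$, is an invertible change of variables over $R$. The operator $L_k$ is the quantization of the linear vector field $\dot f=A^{k+1}z^{-1}f$, which is tangent to $\calL$.

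\begin{lemma}\label{null}
In the coordinates $(v,a)$, the homogeneous genus-$g$ system says the following.
\begin{enumerate}
\item[(i)] $\Phi$ does not depend on $a_j$ for $j\ge3g-2$.
\item[(ii)] For every polynomial $P$, the series $\Phi$ is killed by the vector field
\[ W_P:\qquad\dot v=-P(E_v),\qquad\dot a=z^{-1}\big(P(B_v)a-P(E_v)*_va\big), \]
where powers of $E_v$ are taken for $*_v$.
\item[(iii)] $\Phi$ has weight $2-2g$ under rescaling of $a$, and $D_i\Phi=\partial_{p_i}\Phi$.
\item[(iv)] $\Phi$ is homogeneous of degree $(n-3)(g-1)$. Here the coordinate of $v$ along $\gamma$ has degree $1-\deg\gamma$, and that of $a$ along $z^j\gamma$ has degree $-j-\deg\gamma$.
\end{enumerate}
A null solution is also killed by the vector field $\dot v=\kappa v$, $\dot a=\kappa a$.
\end{lemma}

\begin{proof}
The genus-0 two-point functions at $t$ equal those at $v$. Expanding $S_v^{-1}$ as a geometric series, we see that the relation of \cite[proposition 1.5]{Ga} is the vanishing of the derivative in $t$ along $[S_v^{-1}z^N[S_vz^m\gamma]_+]_+$ for $N\ge3g-1$. This gives (i), the well-known jet property of \cite{EX}.

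The part of $L_k$ that involves the genus-$g$ potential is its derivative along the vector field $A^{k+1}z^{-1}f=S_v^{-1}B_v^{k+1}a$ on $\calL$. Since
\begin{equation}\label{tangent}
\dot f=S_v^{-1}(z\dot a-\dot v*_va),
\end{equation}
this field is $W_P$ for $P(\lambda)=\lambda^{k+1}$. Hence (ii).

The dilaton equation rescales $f$. The divisor equation says that $D_i\Phi=-d\Phi([p_if/z]_+)$ at fixed $t$. By \eqref{S}, these two equations become (iii). The dimension condition is (iv). For the last claim, add the Euler equation expressing (iv) to $W_\lambda\Phi=0$ and use (iii).
\end{proof}

\section{Simple eigenvalues}\label{simple}

Put $B=B_0$. Since $Bz=zB+z^2$, the generalized eigenspaces of $B$ on the quotients $H_{\bar K}[z]/z^j$ are preserved by $z$. In the limit we get a decomposition
\[ H_{\bar K}[[z]]=\bigoplus_u\Lambda_u \]
into free $\bar K[[z]]$-modules. Modulo $z$ it is the decomposition into generalized eigenspaces of $c_1*$. The projectors $\Pi_u$ are $z$-adic limits of polynomials in $B$. We write $b_u=\Pi_u1$. For $u=0$ these objects are defined over $K$, and we denote them by $\Lambda$, $\Pi$ and $b$. We also put $H_0=\Lambda/z\Lambda\subset H_K$.

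The small quantum connection is
\[ \theta_i=D_i-z^{-1}p_i*{},\qquad\theta=\theta_1+\dots+\theta_\rho. \]
By \eqref{S} we have $S_0^{-1}\theta_iS_0=D_i-p_i/z$. So the $\theta_i$ commute with each other, with $z$ and $B$, and with the $\Pi_u$. Moreover, an operator in the $\theta_i$ kills $1$ if and only if the same operator in the $D_i$ kills the $J$-function $J(q,-z)=\prod q_i^{-p_i/z}\cdot S_0^{-1}1$. Directly from the definitions,
\begin{equation}\label{euler}
z^{-1}B-\kappa+r\theta=\frac{3-n}2\qquad\text{on vectors of degree }0.
\end{equation}

For a null solution $\Phi\ne0$, let $\Psi(v,a)$ be its part of lowest order in $v$. We call $\Psi$ the \emph{leading part} of $\Phi$.

\begin{lemma}\label{leading}
Let $P\in\bar K[\lambda]$.
\begin{enumerate}
\item[(i)] We have $\partial_{P(c_1)}\Psi=0$.
\item[(ii)] If $P(c_1)=0$, then $\Psi$ is killed by the vector field with $\dot a=z^{-1}P(B)a$ and with $\dot v$ the linear part of $-P(E_v)$.
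\item[(iii)] If $u$ is a simple eigenvalue of $c_1*$, then $\Psi$ does not depend on $\Pi_ua$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are the terms of lowest order in $v$ of $W_P\Phi=0$.

For (iii), let $e_u$ be the idempotent belonging to $u$. It is a polynomial in $c_1$. For $j\ge1$ choose $P$ that agrees with $(\lambda-u)^j$ to high order at $u$ and vanishes to high order at the other eigenvalues. The linear part of $P(E_v)$ is a multiple of $e_u$. So (i) and (ii) show that $\Psi$ is killed by $\dot a=z^{-1}(B-u)^j\Pi_ua$.

As $\eta(e_u,\mu e_u)=0$, we have $(B-u)b_u=z(\frac32+O(z))b_u$. If $\Pi_ua=(\alpha+O(z))b_u$, it follows that
\[ z^{-1}(B-u)^j\Pi_ua=\Big(\alpha\cdot\tfrac32\cdot\tfrac52\cdots(j+\tfrac12)\,z^{j-1}+O(z^j)\Big)b_u. \]
The function $\alpha$ equals $-1$ at the origin, so these vector fields span all directions in $\Lambda_u$.
\end{proof}

\begin{remark}
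If all eigenvalues are simple, as for projective spaces, the same proof applied to $\Phi-\Phi(0)$ shows that $\Phi$ is constant, and hence zero. This recovers \cite[theorem 2.1]{Ga}, essentially by the argument of \cite{DZ}. The product of the numerical coefficients above for $j\le3g-2$ is the factor $\prod_i(i+\frac12)^{3g-1-i}$ in Gathmann's determinant.
\end{remark}

We can now state our main result. By \cite{HMT} and the Hodge numbers computed below, none of the manifolds in it has generically semisimple quantum cohomology, even after restriction to the even part.

\begin{theorem}\label{main}
Let $g\ge1$.
\begin{enumerate}
\item[(i)] For every $r\ge1$, the even genus-$g$ system of $X_r$ has at most one solution.
\item[(ii)] Let $Z$ be a smooth Calabi-Yau complete intersection of dimension $d\ge3$, cut out by $r+1$ equations with $r\ge3d+2$. If $d\ge4$ or $g=1$, the genus-$g$ system of $X_Z$ has at most one solution. If $d=3$ and $g\ge2$, a solution is determined by its $2g-1$ invariants without marked points.
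\end{enumerate}
\end{theorem}

\begin{remark}
The resulting recursion is constructive. Every equation contains finitely many unknowns. If there is no non-zero null solution, every unknown is therefore a finite linear combination of the left hand sides, and Gaussian elimination finds this combination.
\end{remark}

The only geometric input about our manifolds beyond their cohomology is Givental's mirror theorem \cite[theorem 0.1]{Gi1}, in the following form. Let $X$ be a Fano complete intersection of ample divisors $V_k$ in a smooth projective toric variety with toric divisors $Y_j$. Put
\[ I=\prod_iq_i^{p_i/z}\sum_\beta q^\beta\,\frac{\prod_k(V_k)_\beta}{\prod_j(Y_j)_\beta},\qquad (Y)_\beta=\frac{\prod_{m\le Y\cdot\beta}(Y+mz)}{\prod_{m\le0}(Y+mz)}. \]
Then the component of $J$ in the ambient cohomology is $e^{u_0/z}I$, where $-u_0$ is the coefficient of $z^{-1}$ in the sum over $\beta$. For $r>1$ we have $u_0=0$.

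\section{A double eigenvalue}\label{double}

In this section we prove theorem \ref{main} (i), so let $X=X_r$. By the Lefschetz theorems, its even cohomology $H$ is generated by the two hyperplane classes $p_1,p_2$ and has dimension $(r+1)(r+2)$.

For general equations, the projection $X\to\PP^{r+2}$ is a $\PP^r$-bundle over a curve $C$ and a $\PP^{r-1}$-bundle elsewhere. The curve $C$ is isomorphic to the smooth plane curve of degree $r+3$ defined by the determinant of the net of equations. So the odd cohomology of $X$ is non-zero and has Hodge types $(r+1,r)$ and $(r,r+1)$. Remark \ref{even} therefore applies.

For $r=1$ we have $u_0=-q_1-q_2$. To treat all $r$ at once, we replace $p_i$ by $\bar p_i=p_i-D_iu_0$ in the definitions of $B$ and $\theta_i$ throughout this section, and put $\bar p=\bar p_1+\bar p_2$. This is conjugation by $e^{u_0/z}$. It shifts the eigenvalues by $-u_0$ and replaces $J$ by $I$. The commutation relations and \eqref{euler} are unchanged.

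Let $\epsilon=(-1)^{r+1}$, and consider the linear forms $l_1=(r+2)s_1+(r+4)s_2$ and $l_2=(r+4)s_1+(r+2)s_2$. Then
\[ Q(s_1,s_2)=\frac{s_1^{r+3}l_1+\epsilon s_2^{r+3}l_2}{(s_1+s_2)^3} \]
is a polynomial of degree $r+1$, because $(r+2)(s^{r+4}-1)-(r+4)(s^{r+3}-s)$ has a triple zero at $s=1$. We claim that
\begin{align}
(-z)^r\theta_i^{r+3}\,1&=q_i(\theta+1)^3\,1,\label{seg1}\\
(-z)^rQ(\theta_1,\theta_2)\,1&=\big((r+2)(q_1+\epsilon q_2)(\theta+1)+2q_1\theta_2+2\epsilon q_2\theta_1\big)\,1.\label{seg2}
\end{align}
Let $I_\beta$ be the coefficient of $q^\beta$ in $I$, let $s_i=p_i\cdot\beta+p_i/z$, and let $\beta_1,\beta_2$ be the basis dual to $p_1,p_2$. Then $z^rs_i^{r+3}I_\beta=(s_1+s_2)^3I_{\beta-\beta_i}$, which is \eqref{seg1}. For $\beta\ne0$ we may divide by $s_1+s_2$ and obtain
\[ z^rQI_\beta=l_1I_{\beta-\beta_1}+\epsilon l_2I_{\beta-\beta_2}. \]
This also holds for $\beta=0$, since $Q(p_1,p_2)p^3=0$ on the ambient space and hence $Q(p_1,p_2)=0$ on $X$. Thus \eqref{seg2} follows.

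\begin{lemma}\label{spectrum}
The algebra $(H_K,*)$ is generated by $\bar p$. The non-zero eigenvalues of $\bar p\,*$ are simple, and $H_0\cong K[\bar p]/(\bar p^2)$.
\end{lemma}

\begin{proof}
The leading terms in $z$ of \eqref{seg1} and \eqref{seg2} give
\[ \bar p_i^{\,r+3}=q_i\bar p^3,\qquad Q(\bar p_1,\bar p_2)=(r+2)(q_1+\epsilon q_2)\bar p+2q_1\bar p_2+2\epsilon q_2\bar p_1. \]
In $H_0$ both $\bar p_i$ are nilpotent. The second relation shows that $\bar p$ generates the maximal ideal of $H_0$, and the first then gives $\bar p^3=0$ there. So $\dim H_0\le3<\dim H$.

After inverting $\bar p$ and setting $\xi=\bar p_1/\bar p$, the first relations read
\[ q_1=\bar p^r\xi^{r+3},\qquad q_2=\bar p^r(1-\xi)^{r+3}. \]
They define the field $\CC(\xi,\bar p)$, of degree $r(r+3)$ over $K$. The factor of $H_K$ complementary to $H_0$ is non-zero, so it is this field. Hence $\dim H_0=2$.

In this field one has $r\,d\bar p=\sum\bar p_i\,d\log q_i$, that is, $\bar p_i=rD_i\bar p$. The algebraic extension $K(\bar p)$ is stable under the $D_i$, so it is the whole field. Thus the conjugates of $\bar p$ are distinct.
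\end{proof}

In particular $b$ and $Bb$ form a basis of $\Lambda$. Put $\ell=z^{-1}B$ and
\[ \Lambda'=K[[z]]\,b\oplus K[[z]]\,\ell b,\qquad\text{so that}\quad\Lambda=Kb\oplus z\Lambda'. \]
Let $\Delta=q_1-\epsilon q_2$ and $\nu=(1-\ell)/r$. By \eqref{euler} we have $\nu=\theta+1$ on vectors of degree 0.

\begin{lemma}\label{graded}
The lattice $\Lambda'$ is stable under $\ell$ and the $\theta_i$. On $\Lambda'/z\Lambda'$ we have $\nu^2=0$ and
\begin{equation}\label{conn}
\theta_ib=\Big(-\frac{r+2}2\,\nu+\big(-1+(r+3)\nu\big)D_i\log\Delta\Big)b.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ span the maximal ideal of $H_0$. Then $\eta(\omega,\omega)=\eta(\omega,\mu\omega)=0$. The constant term of $z^{-1}B^2b\in\Lambda$ is a multiple of $(\mu+\frac32)\omega$ modulo the image of $\bar p\,*$. So it is orthogonal to $\omega$ and lies in $K\omega$. This means that $B^2b\in z^2\Lambda'$, and hence $\ell\Lambda'\subset\Lambda'$. The constant term of $z\theta_ib$ also lies in $K\omega$. Thus $\theta_ib$ and $\theta_i\ell b=\ell\theta_ib$ belong to $\Lambda'$.

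Now apply $\Pi$ to \eqref{seg1} and \eqref{seg2} and reduce modulo $z\Lambda'$. The first equation gives $\nu^3b=0$. As $b$ is a cyclic vector for $\nu$ in a space of dimension 2, we get $\nu^2=0$. The second gives
\[ 2q_1\theta_2b+2\epsilon q_2\theta_1b=-(r+2)(q_1+\epsilon q_2)\nu b. \]
Together with $\theta_1b+\theta_2b=(\nu-1)b$, this has the unique solution \eqref{conn}.
\end{proof}

Suppose now that $\Phi\ne0$ is a null solution. By lemmas \ref{leading} and \ref{spectrum}, its leading part $\Psi$ does not depend on $v$. So $\Psi=\Phi|_{v=0}$, and $\Psi$ is a formal function on $\Lambda$ at the point $-b$. It is killed by the vector fields
\begin{equation}\label{gauge}
\dot a=z^{-1}B^{j+1}a,\qquad j\ge1.
\end{equation}

The next lemma extracts what we need from the fact that $\Phi$ has coefficients in $R$. Call an operator \emph{admissible} if it has the form $z^wf(\theta_1,\theta_2)$, where $w\ge1$ and $f$ is a complex polynomial of degree at most $w+1$. The first step of the proof is an argument of Givental \cite{Gi4}.

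\begin{lemma}\label{regular}
If $T_1,\dots,T_l$ are admissible and $T=\exp(\sum s_iT_i)$, then $\Psi(-Tb)\in R[[s_1,\dots,s_l]]$.
\end{lemma}

\begin{proof}
Describe a point $f\in\calL$ by $y=z^{-1}S_0f=S_0S_v^{-1}a$. By \eqref{S}, each Taylor coefficient of $S_0S_v^{-1}$ in $v$ is a polynomial in $z^{-1}$. By \eqref{tangent}, the tangent space at $y$ is $z^{-1}S_0S_v^{-1}H[[z]]$. If the point is defined over $R[[s]]$, then \eqref{S} shows that the operators $z\theta_i$ preserve this space. Since it contains $z^{-1}y$, it contains $T_iy$. So the equations $\partial y/\partial s_i=T_iy$ can be solved inside $\calL$, order by order, starting from $y=-1$. Therefore $-T1$ is an $R[[s]]$-point of $\calL$, and the value of $\Phi$ there lies in $R[[s]]$.

We move this point to $\{v=0\}$ without changing $\Phi$. The field $W_P$ reads $\dot y=z^{-1}P(B)y$. Passing to the limit, we see that $y\mapsto\exp(\sigma\Pi_u/z)y$ preserves $\calL$ and $\Phi$. So $\Phi$ takes the same value at all points
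\[ y(\sigma)=-Tb-\sum_{u\ne0}e^{\sigma_u/z}\,Tb_u. \]
Expand a general $y$ in the basis $b$, $Bb$, $b_u$, and take the coefficients of $z^{-1}$. These functions vanish for $v=0$, and their linear terms are a system of coordinates of $v$. Hence they cut out $\{v=0\}$.

At $y(\sigma)$ the first two of them vanish, because $Tb\in\Lambda[[s]]$. At $s=0$ the others equal $-\sigma_u$. By the implicit function theorem they vanish for suitable $\sigma_u\in\bar K[[s]]$. At the resulting point $v=0$ and $a=y(\sigma)$, so the value of $\Phi$ is $\Psi(-Tb)$.
\end{proof}

For $w\ge1$ we define
\[ x_w=\Delta^{-w-1}z^w\nu b,\qquad y_w=z^{-1}B^{w+1}b. \]
The vector $x_w$ has degree $w-r(w+1)<0$. With $h=1+\frac12+\dots+\frac1{w+1}$ we have
\[ y_w\equiv z^w\prod_{i=1}^{w+1}(i-r\nu)\,b\equiv(w+1)!\,z^w(1-rh\nu)\,b\pmod{z^{w+1}\Lambda'}. \]
So $x_w$ and $y_w$ form a basis of $z^w\Lambda'/z^{w+1}\Lambda'$.

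By \eqref{conn}, the class of $\theta_1^{w+1}b$ modulo $z\Lambda'$ has coefficients in $\Delta^{-w-1}R$. Its leading polar term is
\[ \Big(-\frac{q_1}\Delta\Big)^{w+1}(w+1)!\,\big(1-(r+3)h\nu\big)\,b. \]
This is not proportional to $(1-rh\nu)b$. Consequently there is an $f_w\in R$ \emph{prime to $\Delta$} with
\begin{equation}\label{coprime}
z^w(\theta+1)b=\Delta^{w+1}x_w,\qquad z^w\theta_1^{w+1}b\equiv f_wx_w\pmod{Ky_w+z^{w+1}\Lambda'}.
\end{equation}
Both operators on the left are admissible.

Let $\calS$ be the set of non-zero formal functions $F$ on $\Lambda$ at $-b$ with the following properties. The function $F$ depends only on $a$ modulo some power of $z$. It is homogeneous both for the degree and under rescaling of $a$. It is killed by the fields \eqref{gauge}, and it satisfies the conclusion of lemma \ref{regular}. Thus $\Psi\in\calS$. The \emph{order} of $F$ is the least $w\ge0$ such that $F$ is constant along $z^{w+1}\Lambda'$.

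\begin{lemma}\label{descent}
Let $F\in\calS$.
\begin{enumerate}
\item[(i)] We have $\deg F\ge0$.
\item[(ii)] If $F$ has order $w\ge1$, then its derivative along $x_w$ lies in $\calS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By homogeneity in $a$, the restriction of $F$ to $-b+z\Lambda'$ is non-zero. Let $\varphi$ be its lowest non-zero Taylor coefficient, an $l$-linear form on $z\Lambda'$ with $l\ge0$. By \eqref{gauge} it kills every $y_w$ in each argument. For admissible $T_i$ we have $\varphi(T_1b,\dots,T_lb)\in R$, since up to sign this is the coefficient of $s_1\cdots s_l$ in $F(-Tb)$.

Choose $w_1,\dots,w_l\ge1$ of maximal sum such that $\varphi$ is non-zero on $\prod z^{w_i}\Lambda'$. Then $\varphi$ descends to the graded pieces, and $\phi=\varphi(x_{w_1},\dots,x_{w_l})\ne0$. By \eqref{coprime}, both $\phi\prod\Delta^{w_i+1}$ and $\phi\prod f_{w_i}$ lie in $R$. So $\phi\in R$, and $0\le\deg\phi\le\deg F$.

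(ii): Modulo $z^{w+1}\Lambda'$, the field \eqref{gauge} with $j=w$ is an invertible multiple of $y_w$. So $F$ is constant along $y_w$, and its derivative $F'$ along $x_w$ is non-zero. The bracket of $x_w$ with a field \eqref{gauge} lies in $z^{w+1}\Lambda'$. Hence these fields kill $F'$.

Let $T'$ be one of the two operators in \eqref{coprime}. We have $T'Tb\equiv T'b$ modulo $z^{w+1}\Lambda'$. Differentiating $F(-e^{s'T'}Tb)$ at $s'=0$ therefore shows that both $\Delta^{w+1}F'(-Tb)$ and $f_wF'(-Tb)$ lie in $R[[s]]$. So $F'(-Tb)\in R[[s]]$. The remaining conditions are clear.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} (i)]
Start from $\Psi$ and apply lemma \ref{descent} (ii) repeatedly. The degree drops at each step. So after derivatives along some $x_{w_1},\dots,x_{w_l}$, with $l\ge0$, we reach a function $F\in\calS$ of order 0. Writing $a\equiv-\alpha b$ modulo $z\Lambda'$, we have
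\[ F=\phi\,\alpha^{2-2g-l},\qquad0\ne\phi\in R. \]

We compute $\phi$ from the divisor equation. Define $\gamma_i\in K$ by $\bar p_i=\gamma_ir\bar p$ in $H_0$. Choose $P$ with $P(r\bar p)=\bar p_i$ that agrees with $\gamma_i\lambda$ to high order at 0. By lemma \ref{null} (ii) and (iii),
\[ D_i\Psi=d\Psi\big(z^{-1}(P(B)-\bar p_i*)a\big). \]
This says that $\Psi$ is horizontal for the connection $\nabla_i=\theta_i+\gamma_i\ell$ on $\Lambda$. That is, $D_i(\Psi(a))=d\Psi(\nabla_ia)$ for any $a$ depending on $q$.

Since $\nabla_ib\in\Lambda$, the coefficient of $\nu$ in \eqref{conn} equals $r\gamma_i$. Hence
\[ \gamma_i=D_i\log(G\Delta),\qquad\text{where}\quad G=(q_1q_2)^{-(r+2)/(2r)}\,\Delta^{3/r}. \]
Modulo $z\Lambda'$ and $z^{w+1}\Lambda'$ respectively, we obtain
\[ \nabla_ib\equiv(D_i\log G)\,b,\qquad\nabla_ix_w\equiv D_i\log(G^{w+1}/\Delta)\,x_w. \]
Each $x_{w_j}$ was applied to a function of order $w_j$, so the omitted terms do not contribute. For the induced connection on functions we get
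\[ \nabla_iF=\sum_jD_i\log(G^{w_j+1}/\Delta)\cdot F,\qquad\nabla_i\alpha=-(D_i\log G)\,\alpha. \]
Therefore $\phi$ is a constant multiple of
\[ G^m\Delta^{-l},\qquad m=w_1+\dots+w_l+2-2g. \]
But $\phi$ is a polynomial. Its order along $q_1=0$ gives $m\le0$, and its order along $\Delta=0$ gives $3m/r\ge l$. So $m=l=0$. This means that $g=1$ and $\Phi(0)=\phi\ne0$, a contradiction.
\end{proof}

\section{Eigenvalues of higher multiplicity}\label{higher}

We now return to the full cohomology and prove a criterion that applies in any Picard rank. Assume that $c_1*$ is diagonalizable over $\bar K$ and that its non-zero eigenvalues are simple. Let $\pi$ be the projection onto its kernel $H_0$.

We have $B\Lambda\subset z\Lambda$, so $\ell=z^{-1}B-\kappa$ acts on $\Lambda$. It commutes with the $\theta_i$ and satisfies $\ell z=z(\ell+1)$. Fix a real number $d$, and call the eigenvalues of $\ell-\frac{3-d}2$ \emph{weights}. On $H_0$ this operator induces
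\[ \delta=\pi(\mu-\kappa)+\frac d2. \]
Our first condition is the following.
\begin{enumerate}
\item[(A)] We have $\pi1\ne0$ and $\delta(\pi1)=0$. On $H_0/K\pi1$ the eigenvalues of $\delta$ are real and at least 1, and the generalized eigenspace for 1 is contained in the span of the $\pi p_i$.
\end{enumerate}
Then $\Lambda$ is the product of its generalized weight spaces, and all weights are non-negative. The space of weight 0 is spanned by the corresponding component $b'$ of $b$. Let $\calM\subset\Lambda[z^{-1}]$ be the span of all monomials in the $\theta_i$ applied to $b'$, over the function field of $\operatorname{Proj}R=\PP^{\rho-1}$. The remaining conditions are these.
\begin{enumerate}
\item[(B)] The space $\calM$ has dimension $M\ge2$ and is irreducible under the $\theta_i$. The vector $b-b'$ lies in $U=\prod_{w\ge r}z^wK\calM$.
\item[(C)] We have $r\ge3M-1$.
\end{enumerate}
Monomials of degree less than $M$ suffice to span $\calM$, so $U\subset\Lambda$.

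\begin{proposition}\label{criterion}
Assume \emph{(A)}, \emph{(B)} and \emph{(C)} with $d\ge3$. If $\Phi$ is a non-zero null solution, then $d=3$ and $\Phi(0)\ne0$.
\end{proposition}

The proof rests on a Wronskian estimate. Let $\calF_w\subset\calM$ be the coherent sheaf on $\PP^{\rho-1}$ generated by the monomials of degree at most $w$ in the $\theta_i$, applied to $b'$.

\begin{lemma}\label{slope}
For $w\ge2M-2$, every non-zero subsheaf of $\calF_w^\vee$ has slope at most $-(w-2M+2)/M$.
\end{lemma}

\begin{proof}
For $j\ge M-1$ the sheaf $\calF_j$ has rank $M$ and is globally generated. Suppose that $\deg\calF_{j+1}=\deg\calF_j$. Then $\calF_j^{\vee\vee}$ is stable under the commuting operators $\theta_i$. They have a common eigenvector in its finite-dimensional space of global sections, which contradicts irreducibility. Hence $\deg\calF_j\ge j-M+1$.

Let $\calG_0\subset\calF_w^\vee$ be a semistable subsheaf of maximal slope $\sigma$. Using the dual action of the $\theta_i$, put
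\[ \calG_{j+1}=\calG_j+\sum_i\theta_i\calG_j\subset\calF_{w-j-1}^\vee. \]
By the Leibniz rule, each $\calG_{j+1}/\calG_j$ is a quotient of a direct sum of copies of $\calG_0$. So its degree is at least $\sigma$ times its rank. By irreducibility $\calG_{M-1}$ has rank $M$. Therefore
\[ M\sigma\le\deg\calG_{M-1}\le-\deg\calF_{w-M+1}\le-(w-2M+2).\qedhere \]
\end{proof}

\begin{proof}[Proof of proposition \ref{criterion}]
By lemma \ref{leading}, the leading part $\Psi$ depends only on the class of $\pi v$ in $H_0/K\pi1$ and on $\Pi a$.

\emph{A weight equation.} Choose $P$ that agrees with $\lambda$ to high order at 0 and vanishes to high order at the other eigenvalues. From \eqref{S} we get $\partial_\gamma(E_v*_v)=\gamma*+[\gamma*,\mu]$ at $v=0$. As $c_1*$ is diagonalizable, the linear part of $P(E_v)$ is
\[ \pi\big(v*+[v*,\mu]\big)\pi1=\Big(1-\frac d2-\pi\mu\Big)\pi v. \]
From the vector field of lemma \ref{leading} (ii) subtract the field given by $\kappa$, and also $\frac{3-d}2$ times the field rescaling $a$. By lemma \ref{null}, the resulting linear field
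\[ W:\qquad\dot v=(\delta-1)v,\qquad\dot a=\Big(\ell-\frac{3-d}2\Big)a \]
on $H_0/K\pi1\times\Lambda$ satisfies
\begin{equation}\label{weight}
W\Psi=(3-d)(g-1)\Psi.
\end{equation}
All eigenvalues of $W$ are non-negative. However, $\Psi$ is a series at $a=-b$, whereas $W$ vanishes at $a=-b'$. To pass from one point to the other we need polynomiality along $U$.

\emph{Polynomiality.} Differentiate $\Psi$ in $v$ along some homogeneous classes, and in $a$ along some vectors $z^j\gamma$. Let $e$ be the degree of the result. Let $\varphi$ be its $l$-th Taylor coefficient in $a$ at the origin. This is an $l$-linear form that factors through $\Pi$, kills high powers of $z$, and is $R$-valued on $H_R[z]$. We claim that $l\le e$ if $\varphi$ is non-zero on $U^l$.

Choose $w_1,\dots,w_l\ge r$ of maximal sum such that $\varphi$ is non-zero on $\prod z^{w_i}\calM$. Let $\Theta$ be a monomial of degree at most $w$ in the $\theta_i$. Then $z^w\Theta1$ lies in $H_R[z]$ and has degree $w$. By (B), its projection $z^w\Theta b$ differs from $z^w\Theta b'$ by elements of $U$ of higher weight. By maximality, $\varphi$ therefore induces a non-zero homomorphism
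\[ \calF_{w_1}\otimes\dots\otimes\calF_{w_l}\to\calO(k),\qquad rk=e+\sum_iw_i. \]
Maximal slopes are additive in tensor products \cite[theorem 3.1.4]{HL}; for $\rho=2$ this follows from the splitting of bundles on $\PP^1$. So lemma \ref{slope} and (C) give
\[ e\ge\sum_{i=1}^l\Big(\frac{r(w_i-2M+2)}M-w_i\Big)\ge l\cdot\frac{r(r-3M+2)}M\ge l, \]
as claimed.

\emph{Conclusion.} Work modulo $z^{3g-2}$, and choose a complement $U'$ of $U$ in $\Lambda$ that is graded by weight. By the claim, $\Psi$ is a power series in $v$ and the $U'$-component of $a+b'$, with coefficients that are polynomials in the $U$-component. So $\Psi$ is a function on the formal neighbourhood of the affine space $\{0\}\times(-b'+U)$.

This space is invariant under $W$. On each of its infinitesimal neighbourhoods, $W$ acts locally finitely, and its eigenvalues are sums of the eigenvalues on the coordinates. Hence \eqref{weight} forces $(3-d)(g-1)=0$, and $\Psi$ involves only coordinates of eigenvalue 0. These are the coordinate $\alpha$ of $a$ along $-b'$, and the coordinates of $v$ in the generalized eigenspace of $\delta$ for 1.

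The lowest order term of $\partial_{p_i}\Phi=D_i\Phi$ gives $\partial_{p_i}\Psi=0$. So by (A), $\Psi$ does not depend on $v$. It follows that $\Psi=\Phi(0)\,\alpha^{2-2g}$, and thus $\Phi(0)\ne0$. This excludes $g=1$, so $d=3$.
\end{proof}

It remains to check the conditions for $X=X_Z$. We have $\sum e_j=N=d+r+2$, so some $e_j$ equals 1. The ambient projective bundle $Y$ is toric. Its nef cone is spanned by classes $p_1$ and $p_2$, where $p_2$ is the hyperplane class of the base. Its toric divisors are $p_2$, taken $N$ times, and the $p-e_jp_2$. The hypersurface $X$ is smooth, has the very ample class $p$, and satisfies $c_1=rp$.

The projection $X\to\PP^{N-1}$ is a $\PP^r$-bundle over $Z$ and a $\PP^{r-1}$-bundle elsewhere. In particular $h^{r+d,r}(X)\ne0$.

By the Lefschetz theorems, $H$ is the orthogonal sum of the ambient cohomology $H'\cong H^*(Y)/\ker p$ and the vanishing cohomology $V\subset H^n(X)$. The dimension of $\ker p$ is the largest Betti number of $Y$, which is $r+1$. So
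\[ \dim H'=(r+1)N-(r+1)=rN+d+1. \]
The space $V$ contains no non-zero monodromy invariant vector. Hence invariants with exactly one insertion from $V$ and all others from $H'$ vanish. It follows that $J=I$, and that the operators $p_i*$ preserve $H'$ and $V$. They vanish on $V$ for degree reasons, since $r>1$.

Comparing neighbouring coefficients of $I$, we find
\begin{align}
(-z)^r\prod_j(\theta-e_j\theta_2)\,1&=q_1(\theta+1)\,1,\label{cay1}\\
q_1\theta_2^N\,1&=q_2\prod_j\prod_{i=0}^{e_j-1}(\theta-e_j\theta_2-i)\,1.\label{cay2}
\end{align}

\begin{lemma}\label{cayley}
For $X_Z$ the operator $c_1*$ is diagonalizable with simple non-zero eigenvalues. Conditions \emph{(A)} and \emph{(B)} hold with $d=\dim Z$ and $M=d+1$.
\end{lemma}

\begin{proof}
\emph{The eigenvalues.} The algebra $H'_K$ is generated by $p$ and $p_2$, which satisfy
\[ \prod_j(p-e_jp_2)=q_1p,\qquad q_1p_2^N=q_2\prod_j(p-e_jp_2)^{e_j}. \]
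These two curves do not meet at infinity, so they define a scheme of length $(r+1)N$. Where $p\ne0$, put $\xi=p_2/p$. The equations become
\[ q_1=p^r\prod_j(1-e_j\xi),\qquad\frac{q_2}{q_1}=\xi^N\prod_j(1-e_j\xi)^{-e_j}. \]
They define the field $\CC(\xi,p)$, of degree $rN$ over $K$. The rest of the scheme is supported at the origin and has length $N<\dim H'$. So $H'_K$ is the product of this field and a local algebra $H'_0$ of dimension $d+1$.

In the field one again has $r\,dp=\sum p_i\,d\log q_i$. So the non-zero eigenvalues are simple, as in lemma \ref{spectrum}. In $H_0'$, the element $q_1p$ is a product of $r+1>d$ nilpotents, and hence zero. Thus $c_1*$ is diagonalizable, and
\[ H_0=H'_0\oplus V_K,\qquad H_0'=K[p_2]/(p_2^{d+1}). \]

\emph{The weights.} On $V$ we have $\delta=d/2>1$. The operator $z\theta_2$ raises weights by 1, so $[\delta,p_2*]=p_2*$ on $H'_0$. Hence $\delta$ preserves the ideals of $H'_0$, and its eigenvalues on the successive quotients increase in steps of 1. As $\delta-d/2$ is skew for $\eta$, it has trace zero. So these eigenvalues are $0,1,\dots,d$.

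The weight-0 component $b'$ of $b$ therefore reduces to a unit of $H'_0$. The vectors $(z\theta_2)^ib'$ for $0\le i\le d$ form a basis of $\Lambda\cap H'_K[[z]]$. It follows that $\calM$ has the basis $\theta_2^ib'$, and that the weight-$w$ component $b^{(w)}$ of $b$ lies in $z^wK\calM$.

For $w<r$, equation \eqref{cay1} gives $(\theta+1)b^{(w)}=0$. Since $n=d+2r$, equation \eqref{euler} then gives $wb^{(w)}=0$. So $b-b'\in U$. As $U\subset z\Lambda$, the classes $\pi1$ and $\pi p_2$ are the reductions of $b'$ and $-z\theta_2b'$. They are thus eigenvectors of $\delta$ with eigenvalues 0 and 1. This proves (A).

\emph{Irreducibility.} Put $x=(-1)^Nq_2/q_1$. Using $\theta b'=-b'$, the weight-0 part of \eqref{cay2} reads $\theta_2^{r+1}Lb'=0$, where
\[ L=\theta_2^{d+1}-x\prod_j\Big(e_j\prod_{i=1}^{e_j-1}(e_j\theta_2+i)\Big). \]
A hypergeometric operator is irreducible if no parameter at $0$ is congruent modulo $\ZZ$ to a parameter at $\infty$ \cite{BH}. This applies to $L$, whose parameters are $0$ and the $i/e_j$. So it suffices to show that $Lb'=0$.

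Suppose not. The quotient of $\calM$ by the differential submodule generated by $Lb'$ has dimension at most $d$, and its generator is killed by $L$. So this quotient is zero. Then $\calM$ is generated by a vector killed by $\theta_2^{r+1}$, and it maps onto the trivial module $\CC(x)$. The image of $b'$ is a non-zero rational solution of $\theta_2^{r+1}L$. Its expansion at $x=0$ must be a multiple of
\[ \sum_{k\ge0}\frac{\prod_j(e_jk)!}{k!^N}\,x^k. \]
By Stirling's formula the coefficients are asymptotic to a constant times $C^kk^{-(d+1)/2}$. This is impossible for a rational function.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} (ii)]
With $M=d+1$, condition (C) is our assumption $r\ge3d+2$. So proposition \ref{criterion} applies by lemma \ref{cayley}. For $d\ge4$ or $g=1$ there is no non-zero null solution. For $d=3$, a null solution is determined by $\Phi(0)$. This has degree $(n-3)(g-1)=2r(g-1)$, so it is a form of degree $2g-2$ in $q_1,q_2$ and has $2g-1$ coefficients.
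\end{proof}

\begin{remark}
The case $d=3$ resembles the finite holomorphic ambiguity for Calabi-Yau threefolds \cite{BCOV}. We do not claim that the number $2g-1$ or the bound $r\ge3d+2$ is optimal.
\end{remark}

\section{Some counterexamples}\label{counter}

Both proofs needed at least two Novikov variables. With only one, the statement proposed by Eguchi and Xiong can fail.

\begin{proposition}
Let $X$ be a Fano threefold of Picard rank one with $b_3\ne0$. For every $g\ge2$, the even genus-$g$ system has a non-zero null solution.
\end{proposition}

\begin{proof}
The algebra $H_K$ is generated by $c_1$, and it is not semisimple by \cite{HMT}. For each multiple eigenvalue $u$ let $\chi_u:H_{\bar K}\to\bar K$ be the corresponding character. It is proportional to $\eta(\omega,\cdot)$, where $\omega$ spans the kernel of $c_1*-u$. We have $\eta(\omega,\omega)=\eta(\omega,\mu\omega)=0$.

The fields $W_P$ with $P\in K[\lambda]$ act on the variables $(v,a_0)$ and form a Lie algebra $\mathfrak g$. Let $\mathfrak h$ be the subalgebra given by $P(c_1)=0$. For such a $P$ write $P=(\lambda-u)P_1$. Then $P_1(c_1)*a_0\in\bar K\omega$, so at $v=0$
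\[ \chi_u(\dot a_0)=\chi_u\big((\mu+\tfrac32)(P_1(c_1)*a_0)\big)=0. \]
Summing over the multiple eigenvalues, we get a non-zero $\mathfrak h$-invariant series
\[ \Psi=\sum_u\chi_u(a_0)^{2-2g} \]
of degree 0, defined over $K$.

The quotient $\mathfrak g/\mathfrak h\cong H_K$ is the space of all $v$-directions. By the Poincar\'e-Birkhoff-Witt theorem, the map $F\mapsto(\Theta\mapsto\Theta F|_{v=0})$ is therefore an isomorphism
\[ K[[v,a_0+1]]\to\operatorname{Hom}_{U\mathfrak h}\big(U\mathfrak g,K[[a_0+1]]\big). \]
So $\Psi$ extends uniquely to a $\mathfrak g$-invariant series $\Phi(v,a_0)$. By uniqueness, $\Phi$ has degree 0 and weight $2-2g$ in $a$. These two properties and $W_\lambda\Phi=0$ imply the divisor equation, because $c_1$ spans $H^2(X)$.

Finally, $W_1\Phi=0$ says that $\Phi$ does not involve the coordinate of $v$ along $1$. All other variables have degree at most 0. So the coefficients of $\Phi$ are homogeneous elements of $\CC(q_1)$ of non-negative degree, and they lie in $R$. By lemma \ref{null}, $\Phi$ is a null solution.
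\end{proof}

The construction of a non-constant $\mathfrak g$-invariant series over $K$ works equally well for $X_r$. So theorem \ref{main} (i) cannot be obtained by solving the Virasoro conditions and the recursion relations over the field $K$.

\end{document}
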